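\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title[Critical summation of Newton knot invariants]{Short proofs for the critical summation and asymptotics of Newton knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33D15, 39A13, 57K14; Secondary 41A60}

\begin{document}

\begin{abstract}
Fang proved that the Newton series of the symmetric colored invariants of
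any knot has a rational critical $q$-Borel level, and that at a positive
critical level the Borel transform is meromorphic in the plane. We give a
short proof that uses only the linear recurrence satisfied by the
invariants. A maximum principle determines their exact growth, and the
Borel transform is then read off from Lagrange's formula. We also shorten
the proofs of Fang's four companion theorems. For twist knots, a symmetric
double sum replaces the dual Markov kernel, and one majorant yields the
Gaussian and Scorer limits, both at fixed and at growing rank.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The colored invariants of a knot form a sequence, and Newton interpolation
turns that sequence into a series in a continuous color variable. The
series usually diverges. Kashaev, Mangazeev and Mari\~no \cite{KMM} proposed
a $q$-deformed Borel--Laplace method for summing it, and asked which base
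the method requires for a given knot. Fang \cite{Fang} determined the
critical base for every knot and rank, and analyzed the resulting sums for
a family of twist knots.

The main theorem of \cite{Fang} is Theorem~A below. We prove it in
Section~\ref{sec:level} from one published fact, the recurrence of
Garoufalidis, Lauda and L\^e \cite{GLL}. We then prove the other four
principal results of \cite{Fang}, Theorems~B--E. All five statements are
Fang's and are proved here in full. No result of \cite{Fang} is assumed.

\subsection{The Newton series and its sum}

Let $0<q<1$ and $n\ge2$, and put
\[
 Q=q^2=e^{-h},\qquad A=q^n,\qquad a=Q^n,\qquad d=n-2 .
\]
We write $(x;p)_k=\prod_{j<k}(1-xp^j)$, $(x)_k=(x;Q)_k$ and
$\qb kj=(Q)_k/((Q)_j(Q)_{k-j})$. Let $J_r$ be the reduced, zero-framed
invariant of a knot colored by $\operatorname{Sym}^r\C^n$. The nodes, the
Newton basis and the Newton coefficients $c_k$ are defined by
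\[
 x_j=AQ^j+A^{-1}Q^{-j},\qquad B_k(X)=\prod_{j<k}(X-x_j),\qquad
 J_r=\sum_{k\le r}c_kB_k(x_r).
\]
Since $1-AQ^jX+aQ^{2j}=AQ^j(x_j-X)$, we have
\begin{equation}\label{eq:basis}
 B_k(X)=(-A)^{-k}Q^{-k(k-1)/2}P_k(X),\qquad
 P_k(X)=\prod_{j<k}(1-AQ^jX+aQ^{2j}).
\end{equation}
The $P_k$ converge locally uniformly to an entire function $E(X)$, which
vanishes exactly at the nodes.

For $0<p<1$ put $M_k(p)=(p;p)_kp^{-k(k+1)/2}$, $h_p=-\log p$ and
$w_p(t)=1/(-t;p)_\infty$. The $p$-Borel transform of the Newton series,
and the $p$-Laplace transform of a function $H$, are
\[
 H(X,\xi)=\sum_{k\ge0}\frac{c_kB_k(X)}{M_k(p)}\,\xi^k,\qquad
 \cL_pH(z)=\frac1{h_p}\int_0^\infty H(zt)\,w_p(t)\,dt .
\]
Ramanujan's integral gives $\cL_p(\xi^k)=M_k(p)z^k$; see \cite[\S2]{KMM}.

\subsection{The critical level of a knot}

For a color $X$ that is not a node, define
\[
 \delta=\max\Big\{0,\limsup_{r\to\infty}\frac{2\log|J_r|}{hr^2}\Big\},\qquad
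 \beta=\max\Big\{0,\limsup_{k\to\infty}\frac{2\log|c_kB_k(X)|}{hk^2}\Big\}.
\]
By \eqref{eq:basis}, $\beta$ is independent of $X$.

\begin{theoremA}
For every knot, every $n\ge2$ and every $0<q<1$, the number $\beta$ is
rational and equals $\max\{\delta-1,0\}$. There is $R>0$ such that, on
each compact set $\mathcal K\subset\C$,
\begin{equation}\label{eq:critical}
 |c_kB_k(X)|\le C_{\mathcal K}R^kQ^{-\beta k^2/2}\qquad(k\ge0).
\end{equation}
Suppose that $\beta>0$, and let $H$ be the $Q^\beta$-Borel transform. Its
radius of convergence is positive, finite, and common to all colors other
than the nodes. It continues meromorphically to $\C$, and its poles have
bounded order and lie on finitely many geometric progressions. At a pole
on the circle of convergence, the principal part of $H(X,\cdot)$ is that
of $H(0,\cdot)$ multiplied by $E(X)/E(0)$.
\end{theoremA}

\subsection{Resolvents and Stokes jumps}

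Let $\alpha\ne0$, and let $b(x)=\sum_jb_jx^j$ satisfy
$\sum_j|b_j|R^j<\infty$ for some $R>1$.

\begin{theoremB}
Let $0<p<1$ and $H(\xi)=\sum_{j\ge0}b_j/(1-Q^j\xi/\alpha)$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $\cL_pH$ is holomorphic off $\alpha\mathbb R_{\ge0}$. On a closed
sector that avoids this ray, it differs from
$\sum_{k<N}b(Q^k)M_k(p)(z/\alpha)^k$ by at most $CM_N(p)|z/\alpha|^N$, for
all $N\ge0$.
\item $\cL_pH$ has limits from both sides at each point
$z=re^{i\arg\alpha}$, $r>0$. The limit from smaller arguments exceeds the
other by
\[
 \Delta(z)=-\frac{2\pi i}{h_p}\sum_{j\ge0}b_j\tau_jw_p(\tau_j),
 \qquad\tau_j=|\alpha|Q^{-j}/r .
\]
\item As $r\downarrow0$, $\Delta$ is asymptotic to the first nonzero term
of this series. Repeated subtraction therefore recovers all the $b_j$
from $\Delta$.
\end{enumerate}
\end{theoremB}

\subsection{Twist knots and critical limits}

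For $m\ge1$, let $L_m$ be the mirror image of the twist knot
$\mathcal K_{-m,1}$ of \cite{CLZ}, so that $L_1=4_1$. The formula of Chen,
Liu and Zhu \cite[Theorem~1.2]{CLZ}, which builds on \cite{Kawagoe}, says
in our notation that $c_k=D_{n,k}\,g_{m,k}$, where
\begin{align}
 D_{n,k}&=q^{-dk}\frac{(Q^{n-1})_k}{(Q)_k}
   =\prod_{r=1}^d\frac{\sinh(h(k+r)/2)}{\sinh(hr/2)},\label{eq:D}\\
 g_{m,k}&=\sum_{k_1+\dots+k_m=k}\frac{(Q)_k}{(Q)_{k_1}\cdots(Q)_{k_m}}
   \,Q^{\sum_{i<m}N_i(N_i+n-1)},\qquad N_i=k_1+\dots+k_i.\label{eq:g}
\end{align}
Let $H(X,\xi)$ be the $Q$-Borel transform of this series. The sum
$S_{m,n,h}(X)$ is the value of $\cL_QH(X,\cdot)$ at $z=1$. We study it near
the Alexander root $X_m=2+1/m$. Put $\alpha_m=(m-1)(4m+1)/(12m)$,
\[
 (\nu,\varepsilon,\kappa)=\begin{cases}(2,\,h^{1/2},\,\alpha_m)&m\ge2,\\
 (3,\,h^{2/3},\,1/3)&m=1,\end{cases}
 \qquad
 \cF_{m,n}(s)=\frac1{d!}\int_0^\infty t^de^{mst-\kappa t^\nu}\,dt .
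\]
This is the Gaussian profile for $m\ge2$ and the Scorer profile for $m=1$.

\begin{theoremC}
For fixed $m$ and $n$, as $h\to0^+$,
\[
 \varepsilon^{n-1}S_{m,n,h}(X_m+\varepsilon s)=\cF_{m,n}(s)+O(\varepsilon)
\]
locally uniformly in $s\in\C$, and likewise for each derivative in $s$.
\end{theoremC}

\subsection{Large rank}

Put $\eta=\varepsilon n^{2-1/\nu}$. Thus $\eta=\sqrt h\,n^{3/2}$ for
$m\ge2$, and $\eta=h^{2/3}n^{5/3}$ for $m=1$. Put
\[
 \gamma_1=-\frac3{40},\qquad
 \gamma_m=-\frac{(4m+1)(3m^3+3m^2+8m-2)}{180m^2(2\alpha_m)^{3/2}}\quad(m\ge2).
\]

\begin{theoremD}
Fix $m$, and let $n\to\infty$ as $h\to0^+$ with $\eta$ bounded. On each
compact subset of $\C$, $\cF_{m,n}$ is eventually free of zeros and,
uniformly,
\[
 \frac{\varepsilon^{n-1}S_{m,n,h}(X_m+\varepsilon s)}{\cF_{m,n}(s)}
 -e^{\gamma_m\eta}\longrightarrow0 .
\]
\end{theoremD}

\subsection{Monodromy in $\log Q$}

Put $\rho_l=(-1)^lQ^{l(l-1)/2}/((Q)_l(Q)_\infty)$ for $l\ge0$. For the knot
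$L_m$, let $R_l(X)$ be the residue of $H(X,\cdot)$ at $-Q^{-l}$.

\begin{theoremE}
For fixed $Y$, the function $S_{m,n,h}(e^{nh/2}Y)$ continues
holomorphically to $\Re h>0$, where it equals
\[
 \mathcal A(e^{-h},Y)+h^{-1}\mathcal B(e^{-h},Y)
\]
with $\mathcal A$ and $\mathcal B$ single-valued and holomorphic on
$\{0<|Q|<1\}\times\C$. The function $\mathcal B$ is zero at
$Y=Q^{-r}+Q^{n+r}$ for all $r\ge0$. For $0<Q<1$ we have
$\mathcal B(Q,AX)=\sum_{l\ge0}Q^l\rho_lR_l(X)$, normally convergent in $X$.
The Stokes jump of $\cL_QH(X,\cdot)$ determines every $R_l(X)$, and so it
determines $\mathcal B$.
\end{theoremE}

\subsection{Relation to earlier work}

The proof of Theorem~A in \cite{Fang} transfers $q$-holonomicity to the
Newton coefficients by the closure theory for functions of two variables,
and then invokes Ramis's growth theorem. Separate arguments compare
$\beta$ with $\delta$ and compare different colors. We never form a
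recurrence for the Newton coefficients, and both comparisons come from the
single identity \eqref{eq:transfer}. Lemma~\ref{lem:growth} is a form of the
theorems of Ramis \cite{Ramis} and B\'ezivin \cite{Bezivin}, and we prove
it directly. Its first step is a maximal-term argument in the style of
Wiman--Valiron theory, and its other two steps are classical. The
continuation step and formula \eqref{eq:lagrange} also appear in
\cite{Fang}.

For Theorems~C and~D we keep Fang's plan, which is to truncate at an index
of order $1/h$ by positivity and then pass to Riemann sums. The positivity
in Lemma~\ref{lem:positive} is Proposition~4.4 of \cite{Fang}, proved there
with Heine's transformation and an infinite dual Markov kernel. Here it
follows from a symmetry of the matrix that underlies Bailey's lemma and
Fulman's Markov chain \cite{Fulman}. We also dispense with the signed rank
weights, the rank ladder, the martingale estimate and the
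dependency-graph bound for cumulants.

The savings for Theorems~B and~E are smaller. A standard contour rotation
replaces principal-value estimates, and partial fractions replace the
spiral contour. For the figure-eight knot at rank two, the decomposition in
Theorem~E is due to \cite[\S3]{KMM}. We do not revisit the supplementary
results of \cite{Fang}, such as the subcritical matching and the volume
asymptotics of $\mathcal B$.

\subsection{Organization}

Sections~\ref{sec:level} and~\ref{sec:stokes} prove Theorems~A and~B.
Section~\ref{sec:twist} bounds the remainder for twist knots.
Sections~\ref{sec:limits}, \ref{sec:rank} and~\ref{sec:monodromy} prove
Theorems~C, D and~E.

\section{Newton interpolation and the critical Borel level}\label{sec:level}

We first find the exact growth of the node values. We then show that each
Borel coefficient depends, up to any prescribed exponential accuracy, on
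only a bounded number of them.

\subsection{Growth of the node values}

Let $W_r\in\mathbb Q(q)[x^{\pm1}]$ be the unreduced HOMFLY--PT invariant of
the zero-framed knot with the one-row color $(r)$, where for the moment $q$
is an indeterminate. By \cite[Corollary~1.2]{GLL} there are polynomials
$p_0,\dots,p_s$, not all zero, with $\sum_jp_j(x,q,q^r)W_{r+j}=0$ for all
$r\ge0$.

Cancel the common factors $x-q^n$ of the $p_j$ and set $x=q^n$. Then $W_r$
becomes the Laurent polynomial
$J_r\prod_{i=1}^{n-1}(q^{r+i}-q^{-r-i})/(q^i-q^{-i})$. Next cancel the
common factors $q-q_0$ and set $q$ equal to the given number $q_0$. Neither
step annihilates all the $p_j$, and the product just written is a nonzero
Laurent polynomial in $q^r$. Hence
\begin{equation}\label{eq:rec}
 \sum_{j=0}^s\sum_{\ell\in\mathbb Z}\mu_{j\ell}\,q^{\ell r}J_{r+j}=0\qquad(r\ge0)
\end{equation}
for finitely many numbers $\mu_{j\ell}$, not all zero. We use no other
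property of the $J_r$.

\begin{lemma}\label{lem:growth}
Suppose that $\delta>0$. Then $\delta$ is rational, and
\[
 V(\xi)=\sum_{r\ge0}v_r\xi^r,\qquad v_r=Q^{\delta r^2/2}J_r,
\]
has positive and finite radius of convergence. Let $b$ be the denominator
of $\delta$ and put $\rho=q^{1/b}$. Then $V$ continues meromorphically to
$\C$, with poles of bounded order on finitely many sets
$\{\alpha\rho^{-i}:i\ge0\}$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:rec} for its last term gives
$|J_r|\le C^r\max_{i<r}|J_i|$ for large $r$. So $\delta$ is finite, and
\begin{equation}\label{eq:order}
 \limsup_{r\to\infty}r^{-2}\log|v_r|=0 .
\end{equation}
Substitute $J_r=q^{-\delta r^2}v_r$ in \eqref{eq:rec} and cancel
$q^{-\delta r^2}$. The term $(j,\ell)$ then carries the factor
$q^{(\ell-2\delta j)r}$. Dividing by the dominant factor gives
\begin{equation}\label{eq:split}
 \sum_j\chi_jv_{r+j}=\sum_i\mu_i'\,q^{\lambda_ir}v_{r+j_i}.
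\end{equation}
The left side is nontrivial and collects the terms that minimize
$\ell-2\delta j$. The finitely many $\lambda_i$ are positive differences of
numbers $\ell-2\delta j$. Choose $\lambda>0$ below all of them.

\emph{The radius is positive.} Solving \eqref{eq:split} for the last term
on its left gives, for $r\ge s$,
\[
 |v_r|\le C\sum_{i=1}^s|v_{r-i}|+Cq^{\lambda r}\sum_{|i|\le s}|v_{r+i}| .
\]
Fix $R\ge\max\{1,2Cs\}$, and fix $\epsilon_0>0$ with
$q^\lambda e^{2s\epsilon_0}<1$. For $0<\epsilon\le\epsilon_0$, the sequence
$|v_k|R^{-k}e^{-\epsilon k^2}$ tends to zero by \eqref{eq:order}, so it
attains its positive maximum at some $k=r$. If $r\ge s$, then
$|v_{r+i}|\le|v_r|R^ie^{\epsilon((r+i)^2-r^2)}$ for $|i|\le s$, and the
last display gives
\[
 1\le\tfrac12+C(2s+1)R^se^{\epsilon_0s^2}\big(q^\lambda e^{2s\epsilon_0}\big)^r .
\]
Thus $r\le r_0$, with $r_0$ independent of $\epsilon$. It follows that
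$|v_k|\le R^ke^{\epsilon k^2}\max_{r\le r_0}|v_r|$ for all $k$. Now let
$\epsilon\downarrow0$.

\emph{Continuation.} Multiply \eqref{eq:split} by $\xi^{r+s}$ and sum over
$r$. With $\chi(\xi)=\sum_j\chi_j\xi^{s-j}\ne0$ and polynomials
$\pi,\pi_i$, this gives
\begin{equation}\label{eq:functional}
 \chi(\xi)V(\xi)=\pi(\xi)+\sum_i\pi_i(\xi)V(q^{\lambda_i}\xi).
\end{equation}
The equation extends $V$ meromorphically from any disk $|\xi|<t$ to
$|\xi|<q^{-\lambda}t$, and hence to $\C$. By induction on these disks,
every pole is a nonzero root of $\chi$ times a product of factors
$q^{-\lambda_i}$. Likewise, the order of a pole $\xi$ is at most the number
of roots of $\chi$, with multiplicity, on the segment $(0,\xi]$. It is
therefore at most $s$.

\emph{The radius is finite.} Suppose that $V$ is entire, and put
$M(t)=1+\max_{|\xi|=t}|V|$. By \eqref{eq:functional},
$M(t)\le t^CM(q^\lambda t)$ for large $t$. Iterating $O(\log t)$ times gives
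$\log M(t)\le C'\log^2t$. Cauchy's estimate at $t=e^{r/(2C')}$ then gives
$|v_r|\le e^{-r^2/(4C')}$ for large $r$, contrary to \eqref{eq:order}.

So $V$ has a pole, and $\chi$ is not a monomial. Hence
$\ell-2\delta j=\ell'-2\delta j'$ for some $j\ne j'$, and $\delta$ is
rational. Each $q^{\lambda_i}$ is then a positive integer power of $\rho$,
which places the poles as claimed.
\end{proof}

\subsection{Passage to the Borel transform}

\begin{proof}[Proof of Theorem~A]
Lagrange's formula says that
$c_k=\sum_{r\le k}J_r/\prod_{j\le k,\,j\ne r}(x_r-x_j)$. Insert
$x_r-x_j=A^{-1}(Q^{-r}-Q^{-j})(1-aQ^{r+j})$ and \eqref{eq:basis} to get
\begin{equation}\label{eq:lagrange}
 c_kB_k(X)=Q^k\sum_{r=0}^k(-1)^rQ^{r(r-1)/2}J_r\,
 \frac{P_k(X)(1-aQ^{2r})}{(Q)_r(Q)_{k-r}(aQ^r)_{k+1}} .
\end{equation}
The fraction is bounded uniformly in $k$, $r$ and $X\in\mathcal K$.

Put $\beta'=\max\{\delta-1,0\}$, which is rational by
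Lemma~\ref{lem:growth}. For some $R\ge1$ we have
$|J_r|\le CR^rQ^{-(\beta'+1)r^2/2}$. This follows from the lemma if
$\delta\ge1$, and from the definition of $\delta$ otherwise. So
\eqref{eq:lagrange} gives \eqref{eq:critical} with $\beta'$ in place of
$\beta$. If $\delta\le1$, this forces $\beta=0$ and the proof is complete.

Let $\delta>1$ and $p=Q^{\beta'}$. Both $p$ and $Q$ are positive integer
powers of $\rho$. Put $U(\xi)=V(-\sqrt{pQ}\,\xi)=\sum u_r\xi^r$, and let
$R_*$ be its radius of convergence. With $j=k-r$, formula
\eqref{eq:lagrange} becomes
\begin{equation}\label{eq:borelcoef}
 \frac{c_kB_k(X)}{M_k(p)}=\sum_{j=0}^kp^{j(2k-j+1)/2}\,u_{k-j}\,F_{j,k},
 \qquad
 F_{j,k}=\frac{Q^jP_k(X)(1-aQ^{2k-2j})}{(p;p)_k(Q)_j(Q)_{k-j}(aQ^{k-j})_{k+1}} .
\end{equation}

Fix $X$ and $L>0$. The $F_{j,k}$ are bounded, the $u_r$ grow at most
exponentially, and $p^{j(2k-j+1)/2}\le p^{jk/2}$. So for a large fixed
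$j_0$, the terms with $j>j_0$ contribute $O(L^{-k})$.

For each $j\le j_0$, write the finite products in $F_{j,k}$ as quotients of
infinite ones, as in $(x)_k=(x)_\infty/(xQ^k)_\infty$. This shows that, for
large $k$, $F_{j,k}$ is the value at $\rho^k$ of a function holomorphic
near zero. For $j=0$ the value of that function at zero is $c_*E(X)$, where
$c_*=1/((p;p)_\infty(Q)_\infty)$. For $j\ge1$ the prefactor in
\eqref{eq:borelcoef} is a constant times $p^{jk}$, a positive power of
$\rho^k$. Taylor expansion to a high enough order therefore gives
\[
 \frac{c_kB_k(X)}{M_k(p)}=c_*E(X)u_k
 +\sum_{j\ge0,\ \ell\ge1}C_{j\ell}\,\rho^{\ell k}u_{k-j}+O(L^{-k}),
\]
where the sum is finite. Multiplying by $\xi^k$ and summing, we obtain
\begin{equation}\label{eq:transfer}
 H(X,\xi)=c_*E(X)U(\xi)+\sum_{j\ge0,\ \ell\ge1}C_{j\ell}\,(\rho^\ell\xi)^jU(\rho^\ell\xi)
 +\big(\text{holomorphic in }|\xi|<L\big).
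\end{equation}

Since $L$ is arbitrary, $H(X,\cdot)$ is meromorphic in $\C$. By
Lemma~\ref{lem:growth}, its poles have bounded order and lie on finitely
many progressions of ratio $\rho^{-1}$. Taking $L>R_*/\rho$ shows that
$H(X,\xi)-c_*E(X)U(\xi)$ is holomorphic for $|\xi|<R_*/\rho$. So $H$ has
radius exactly $R_*$ whenever $E(X)\ne0$, and its principal parts on
$|\xi|=R_*$ are $c_*E(X)$ times those of $U$. As $E(0)>0$, this is the
assertion about principal parts. Finally, a positive and finite radius at
the base $Q^{\beta'}$ implies $\beta=\beta'$.
\end{proof}

\section{Spectral summation and the Stokes jump}\label{sec:stokes}

For use in Section~\ref{sec:monodromy}, we prove parts (ii) and (iii) of
Theorem~B for the larger class
\begin{equation}\label{eq:class}
 H(\xi)=(\text{a polynomial})+\sum_{j\ge0}b_j\frac{(Q^j\xi/\alpha)^N}{1-Q^j\xi/\alpha},
 \qquad\sum_j|b_j|Q^{jN}<\infty .
\end{equation}

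\begin{proof}[Proof of Theorem~B]
We may assume that $\alpha>0$. For $\Re t\ge0$ we have
$|1+p^it|\ge\max\{1,p^i|t|\}$, so $w_p$ decays there faster than any power.
On a closed sector avoiding the positive axis, $|1-Q^j\xi/\alpha|\ge c>0$.
So $H$ has polynomial growth there, and $\cL_pH$ is holomorphic off the
ray. For (i), apply $(1-y)^{-1}=\sum_{k<N}y^k+y^N/(1-y)$ to each term. The
Taylor remainder of $H$ is at most $c^{-1}|\xi/\alpha|^N\sum|b_j|$, and we
integrate this bound against $w_p/h_p$.

For $0<\pm\arg z<\pi/4$, rotate the path of integration to
$\pm i\mathbb R_{>0}$. No pole is crossed, and each new integral is
holomorphic for $|\arg z|<\pi/4$. So the lateral limits exist, and
\[
 \Delta(r)=\frac1{h_p}\int_{i\infty}^{-i\infty}H(rt)\,w_p(t)\,dt .
\]
Integrate term by term and close each path in the right half-plane. The
polynomial contributes nothing. The $j$th term has the single pole
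$t=\tau_j$, with residue $-b_j\tau_jw_p(\tau_j)$. This proves (ii).

For (iii), note that
\[
 \frac{\tau_{j+1}w_p(\tau_{j+1})}{\tau_jw_p(\tau_j)}
 =Q^{-1}\prod_{i\ge0}\frac{1+p^i\tau_j}{1+p^i\tau_j/Q}.
\]
Each factor is at most one and tends to $Q$ as $r\downarrow0$, uniformly in
$j$. So the ratio tends to zero uniformly in $j$. Since the $b_j$ grow at
most exponentially, the first nonzero term dominates.
\end{proof}

\section{Twist knots and a positive symbol}\label{sec:twist}

From now on the knot is $L_m$. We write $M_k=M_k(Q)$, $w=w_Q$,
$S=S_{m,n,h}$ and $T_k(X)=D_{n,k}g_{m,k}B_k(X)$. We express the Borel
coefficients through a power series with nonnegative coefficients, and
deduce that the remainder is controlled by the first omitted term.

\subsection{A symmetric double sum}

We use the Durfee square identity
\begin{equation}\label{eq:durfee}
 \frac1{(b)_j}=\sum_{l=0}^j\qb jl\frac{b^lQ^{l(l-1)}}{(b)_l},
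\end{equation}
a limiting case of the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR}.

\begin{lemma}\label{lem:positive}
There is a power series $\Phi(x)$ in $Q$ and $x$ with nonnegative
coefficients, convergent for $|Q|<1$ and $|x|\le1$, such that
$(a)_k\,g_{m,k}=(a)_\infty\Phi(Q^k)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $m=1$ take $\Phi(x)=1/(ax)_\infty$. For $m\ge2$, consider the matrices
$\mathsf U_{kj}=a^jQ^{j(j-1)}\qb kj$ and $\mathsf Z_{kj}=1/(a)_{k+j}$. The
first is lower triangular, and by \eqref{eq:g},
$g_{m,k}=\sum_j(\mathsf U^{m-1})_{kj}$. Identity \eqref{eq:durfee} with
$b=aQ^i$ gives
\[
 (\mathsf{UZ})_{kj}=\sum_i\frac{\mathsf U_{ki}}{(a)_i(aQ^i)_j}
 =\sum_{i,l}\frac{\mathsf U_{ki}\mathsf U_{jl}Q^{il}}{(a)_{i+l}},
\]
which is symmetric in $k$ and $j$. Hence
$\mathsf{UZ}=\mathsf{ZU}^{\mathrm T}$, and so
$\mathsf U^{m-1}\mathsf Z=\mathsf Z(\mathsf U^{m-1})^{\mathrm T}$, that is,
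\[
 \sum_i\frac{(\mathsf U^{m-1})_{ki}}{(a)_{i+j}}
 =\sum_i\frac{(\mathsf U^{m-1})_{ji}}{(a)_{k+i}} .
\]
Let $j\to\infty$. The coefficients of the polynomial $\qb jl$ are
nonnegative and increase with $j$. So $(\mathsf U^{m-1})_{ji}$ increases
coefficientwise to a power series $\omega_i$ in $Q$. By monotone
convergence, $g_{m,k}/(a)_\infty=\sum_i\omega_i/(a)_{k+i}$. Take
$\Phi(x)=\sum_i\omega_i/(ax)_i$. The case $k=0$ shows that $\Phi(1)$ is
finite for every $0<Q<1$.
\end{proof}

\subsection{The remainder}

Put $\Lambda(X)=(Q^{n-1})_\infty E(X)/(Q)_\infty^2$ and
\begin{equation}\label{eq:symbol}
 f_X(x)=\frac{\Phi(x)}{1-Q^{n-1}x}\cdot
 \frac{(Qx)_\infty^2}{\prod_{j\ge0}(1-AQ^jXx+aQ^{2j}x^2)}
 =\sum_{\ell\ge0}f_\ell(X)x^\ell .
\end{equation}
Suppose that this series has radius greater than $Q^N$. By
\eqref{eq:basis}, \eqref{eq:D} and Lemma~\ref{lem:positive}, for $k\ge N$,
\begin{equation}\label{eq:term}
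 \frac{T_k(X)}{M_k}=(-Q^{-d})^k\,\frac{g_{m,k}(Q^{n-1})_kP_k(X)}{(Q)_k^2}
 =\Lambda(X)(-Q^{-d})^kf_X(Q^k).
\end{equation}
Expanding $f_X$ and summing geometric series in $k$ gives
\begin{equation}\label{eq:tail}
 H(X,\xi)=\sum_{k<N}\frac{T_k(X)}{M_k}\xi^k
 +\Lambda(X)\sum_{\ell\ge0}f_\ell(X)\frac{(-Q^{\ell-d}\xi)^N}{1+Q^{\ell-d}\xi}.
\end{equation}
On a bounded set of colors one large $N$ suffices, and the convergence is
geometric. So \eqref{eq:tail} continues $H$ meromorphically, and $S$ is an
entire function of $X$.

\begin{proposition}\label{prop:remainder}
Let $X_0\ge2/A$, $N\ge1$ and $X^*=X_0+|X-X_0|<x_N$. Then
\[
 \Big|S(X)-\sum_{k<N}T_k(X)\Big|\le|T_N(X)|\prod_{j\ge N}\frac{|x_j-X|}{x_j-X^*}.
\]
\end{proposition}

\begin{proof}
Define polynomials $C_r$ by $C_r(y+y^{-1})=y^r+y^{-r}$. The second fraction
in \eqref{eq:symbol} equals
\[
 \exp\sum_{r\ge1}\frac{A^rC_r(X)-2Q^r}{r(1-Q^r)}\,x^r .
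\]
Each $C_r$ is monic with all its zeros in $[-2,2]$, so its Taylor
coefficients at $X_0$ are nonnegative. By convexity,
$A^rC_r(X_0)\ge2(AX_0/2)^r\ge2Q^r$. Together with
Lemma~\ref{lem:positive}, this shows that $f_X(x)$ has nonnegative
coefficients as a series in $X-X_0$ and $x$. Hence
$|f_\ell(X)|\le f_\ell(X^*)$.

Since $X^*<x_N$, the denominator of $f_{X^*}$ has no zero in $|x|\le Q^N$.
So \eqref{eq:tail} applies, and for $\xi>0$ its last term is at most
$|\Lambda(X)|(Q^{-d}\xi)^Nf_{X^*}(Q^N)$ in modulus. Integrate against $w/h$
and use \eqref{eq:term}. The remainder is then at most
$|T_N(X)|\,f_{X^*}(Q^N)/|f_X(Q^N)|$, and the last quotient is the stated
product.
\end{proof}

\section{Critical limits at the Alexander root}\label{sec:limits}

We prove one global bound and one local expansion for the terms, both
uniform in the rank. Fix $m$ and $s_0$. Let $|s|\le s_0$,
$X=X_m+\varepsilon s$ and $t=\varepsilon k$, and assume that $nh$ is small.
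Constants depend only on $m$ and $s_0$ unless stated otherwise. With
$\tau(v)=2\cosh v-2\ge v^2$ and $v_j=(j+n/2)h$, we have $x_j=2+\tau(v_j)$
and
\begin{equation}\label{eq:product}
 m^kB_k(X)=\prod_{j<k}\big(1+m\varepsilon s-m\tau(v_j)\big).
\end{equation}

Let $\mathbb E$ denote the mean over $k$ independent uniform letters from
$\{1,\dots,m\}$, and let $k_i$ count the letter $i$. We use Hoeffding's
inequality \cite{Hoeffding}: a sum of $k$ independent variables with values
in $[0,1]$ deviates from its mean by at least $y$, in a given direction,
with probability at most $e^{-2y^2/k}$.

\subsection{A majorant}

Define $U>0$ by $\tau(U)=3/(2m)$ and put $N=\lceil U/h\rceil$, so that
$hN\le2$. Let $\widetilde T_k=T_k(X)$ for $k<N$, and let
$\widetilde T_N=S(X)-\sum_{k<N}T_k(X)$. Thus
$S(X)=\sum_{k\le N}\widetilde T_k$.

\begin{lemma}\label{lem:majorant}
There are $C,c>0$ such that $|\widetilde T_k|\le2D_{n,k}e^{Ct-ct^\nu}$ for
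$0\le k\le N$.
\end{lemma}

\begin{proof}
For $j<N$ the number $y=m\tau(v_j)$ lies in $[0,7/4]$, where
$|1-y|\le1-y/7$. Since $\sum_{j<k}v_j^2\ge h^2k^3/3$, formula
\eqref{eq:product} gives $m^k|B_k(X)|\le e^{ms_0t-h^2k^3/21}$ for $k\le N$.
For $m=1$ this bounds $T_k$, because $g_{1,k}=1$ and $h^2k^3=t^3$.

For $m\ge2$, the $Q$-multinomial coefficient in \eqref{eq:g} is at most the
ordinary one, and $N_{m-1}$ has mean at least $k/2$. Splitting at
$N_{m-1}=k/4$ and using $hk\le2$, we get
\[
 g_{m,k}/m^k\le\mathbb E\,e^{-hN_{m-1}^2}\le e^{-hk^2/16}+e^{-k/8}\le2e^{-t^2/16}.
\]
This bounds $T_k$ for all $k\le N$.

For $\widetilde T_N$, apply Proposition~\ref{prop:remainder} with
$X_0=X_m$. If $j\ge N$ and $\varepsilon s_0\le1/(4m)$, then
$x_j-X^*\ge\tau(v_j)/6\ge v_j^2/6$, while
$|x_j-X|\le x_j-X^*+2\varepsilon s_0$. Also
$\sum_{j\ge N}v_j^{-2}\le1/(h^2N)\le N/U^2$. So the product in the
proposition is at most $\exp(12s_0\varepsilon N/U^2)$, which only enlarges
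$C$.
\end{proof}

\subsection{Expansion of the terms}

Put $V_m=(m^2-1)(16m^2+1)/(180m^2)$ and $\bar k=k+n$.

\begin{lemma}\label{lem:expansion}
If $h\bar k$ is small enough, then
\begin{align}
 \log\big(m^kB_k(X)\big)&=mst-mh^2\Big(\frac{k^3}3+\frac{nk^2}2\Big)
   -\frac{m+6m^2}{60}h^4k^5\notag\\
 &\quad+O\big(\varepsilon^2k+h^2k(k+n^2)+\varepsilon h^2\bar k^3
   +h^4n\bar k^4+h^6\bar k^7\big),\label{eq:expB}\\
 \log\frac{d!\,D_{n,k}}{k^d}&=\frac{n^2}{2k}+\frac{h^2nk^2}{24}
   +O\Big(\frac nk+\frac{n^3}{k^2}+h^2k(k+n^2)+h^4n\bar k^4\Big)
   \quad(k\ge1),\label{eq:expD}\\
 \log\frac{g_{m,k}}{m^k}&=-\alpha_mhk^2-\frac{m-1}2nhk+\frac{V_m}2h^2k^3
   +O\big(hk+h^2n\bar k^2+h^3\bar k^4\big).\label{eq:expg}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:expB}, sum the expansion
\[
 \log\big(1+m\varepsilon s-m\tau(v)\big)=m\varepsilon s-mv^2-\tfrac{m+6m^2}{12}v^4
 +O(\varepsilon^2+\varepsilon v^2+v^6)
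\]
over $v=v_0,\dots,v_{k-1}$. For \eqref{eq:expD}, insert
$\log(\sinh y/y)=y^2/6+O(y^4)$ and $\log(1+r/k)=r/k+O(r^2/k^2)$ in
\eqref{eq:D}.

For \eqref{eq:expg}, the expansion
$\log((1-e^{-y})/y)=-y/2+y^2/24+O(y^4)$ gives
\[
 \log\frac{(Q)_j}{h^jj!}=-\frac{hj^2}4+\frac{h^2j^3}{72}+O(hk+h^3k^4)\qquad(j\le k).
\]
So, up to a factor $e^{O(hk+h^3k^4)}$, formula \eqref{eq:g} says that
$g_{m,k}/m^k$ equals
\[
 \mathbb E\exp\Big(-h\sum_{i<m}N_i(N_i+n-1)-\frac h4\Big(k^2-\sum k_i^2\Big)
 +\frac{h^2}{72}\Big(k^3-\sum k_i^3\Big)\Big).
\]
Expand the exponent in $\zeta_i=k_i-k/m$. Since $\sum\zeta_i=0$, the last
two terms have no linear part, and the exponent is
\[
 -\alpha_mhk^2-\frac{m-1}2(n-1)hk+\frac{m^2-1}{72m^2}h^2k^3-hZ+O(h|\zeta|^2),
\]
where $Z=\sum_{i<m}(2ik/m+n-1)(N_i-ik/m)$.

The variable $Z$ is a sum of $k$ independent centered terms of size
$O(\bar k)$, one for each letter. Up to a constant, the letter $i$
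contributes $-k\,i(i-1)/m+O(n)$. For uniform $i$, the variance of
$i(i-1)/m$ is $\sigma^2=(m^2-1)(16m^2-4)/(180m^2)$. Hence
\[
 \log\mathbb E\,e^{-hZ}=\tfrac12\sigma^2h^2k^3+O(h^2n\bar k^2+h^3\bar k^4),
 \qquad\sigma^2+\frac{m^2-1}{36m^2}=V_m .
\]

It remains to bound the effect of the term $O(h|\zeta|^2)$. Under the law
tilted by $e^{-hZ}$ the letters are still independent, with probabilities
$1/m+O(h\bar k)$. So $|\zeta|^2\le2|\zeta'|^2+O(h^2\bar k^4)$, where
$\zeta'$ is the vector of counts centered for the tilted law. By
Hoeffding's inequality, $|\zeta'|^2>ky$ has tilted probability at most
$2me^{-2y/m}$. As $hk$ is small, the tilted mean of $e^{Ch|\zeta|^2}$ is
therefore $e^{O(hk+h^3\bar k^4)}$. By Jensen's inequality the same holds
for $e^{-Ch|\zeta|^2}$. This proves \eqref{eq:expg}.
\end{proof}

\subsection{Fixed rank}

Put $\varphi_s(t)=t^de^{mst-\kappa t^\nu}/d!$, so that
$\cF_{m,n}(s)=\int_0^\infty\varphi_s(t)\,dt$.

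\begin{proof}[Proof of Theorem~C]
Here constants may depend on $n$. For $k\le N$, formula \eqref{eq:D} gives
\[
 \varepsilon^dD_{n,k}=\big(1+O(h^2\bar k^2)\big)\prod_{r=1}^d\frac{t+\varepsilon r}r
 =\frac{t^d}{d!}+O\big(\varepsilon(1+t)^{d+2}\big).
\]
For $t\le\varepsilon^{-1/7}$, use \eqref{eq:expB}, together with
\eqref{eq:expg} if $m\ge2$. Since $h^{\nu-1}=\varepsilon^\nu$, they give
$\log(g_{m,k}B_k(X))=mst-\kappa t^\nu+O(\varepsilon(1+t)^7)$. Hence
\[
 \varepsilon^dT_k(X)=\varphi_s(t)+O\big(\varepsilon(1+t)^{d+9}e^{ms_0t-\kappa t^\nu}\big).
\]
After multiplication by $\varepsilon$ and summation over $k$, these errors
total $O(\varepsilon)$. The indices with $t>\varepsilon^{-1/7}$ contribute
less than any power of $\varepsilon$ to $\sum\widetilde T_k$, by
Lemma~\ref{lem:majorant}, and also to $\sum\varphi_s(\varepsilon k)$. Thus
$\varepsilon^{d+1}S(X)=\varepsilon\sum_{k\ge0}\varphi_s(\varepsilon k)+O(\varepsilon)$.
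This Riemann sum differs from $\cF_{m,n}(s)$ by at most
$\varepsilon\int_0^\infty|\varphi_s'|\,dt$. Since $S$ is entire, Cauchy's
estimates give the assertion for the derivatives.
\end{proof}

\section{Critical limits with growing rank}\label{sec:rank}

The same two lemmas apply when the rank grows. The sum now concentrates
where $\psi(t)=d\log t-\kappa t^\nu$ is largest, that is, at
$t_0=(d/(\nu\kappa))^{1/\nu}$. Put $k_0=t_0/\varepsilon$ and
$y=t/t_0=k/k_0$.

\begin{proof}[Proof of Theorem~D]
\emph{The correction.} Since $n^2/k_0\asymp\eta$ is bounded, we have
$n=O(k_0^{1/2})$ and $\varepsilon=t_0/k_0=O(k_0^{-1+1/(2\nu)})$. Thus
$h=O(k_0^{-3/2})$ for $m\ge2$, and $h=O(k_0^{-5/4})$ for $m=1$.

Fix $M>1$ and consider the window $1/M\le y\le M$. There the errors in
\eqref{eq:expB} and \eqref{eq:expD} tend to zero. For $m\ge2$ so do the
error in \eqref{eq:expg} and the terms $h^2nk^2$ and $h^4k^5$. Therefore
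\begin{equation}\label{eq:window}
 \varepsilon^dT_k(X)=\varphi_s(t)\,e^{\eta\Theta(y)+o(1)}
\end{equation}
uniformly in the window, where
\[
 \Theta(y)=\begin{cases}
 (2\alpha_m)^{-3/2}\big(2\alpha_m^2/y-(m-1)\alpha_my+(V_m/2-m/3)y^3\big)&m\ge2,\\[2pt]
 1/(2y)-11y^2/24-7y^5/60&m=1.\end{cases}
\]
In both cases $\Theta(1)=\gamma_m$. For $m\ge2$ this is the identity
\[
 360m^2\Big(2\alpha_m^2-(m-1)\alpha_m+\frac{V_m}2-\frac m3\Big)
 =-24m^4-30m^3-70m^2+4 ,
\]
whose right side is $-2(4m+1)(3m^3+3m^2+8m-2)$.

\emph{The window.} Put $\vartheta=|\psi''(t_0)|^{-1/2}$ and
$t=t_0+\vartheta u$. If $\nu=2$, then $\psi''\le-2\kappa=\psi''(t_0)/2$. If
$\nu=3$, then $\psi''(t)=-t_0^3/t^2-2t\le-3t_0=\psi''(t_0)$. In both cases
$\psi(t)-\psi(t_0)\le-u^2/4$ for all $t>0$. Moreover $\vartheta=O(1)$,
$\vartheta/t_0\to0$ and $\varepsilon/\vartheta\to0$. For bounded $u$ we
have $y\to1$ and $\psi(t)-\psi(t_0)\to-u^2/2$.

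Apply dominated convergence to the integral of $\varphi_s$, and to the sum
of \eqref{eq:window}, which has mesh $\varepsilon/\vartheta$ in $u$. With
$I=\sqrt{2\pi}\,\vartheta\,\varphi_s(t_0)\,e^{m^2s^2\vartheta^2/2}$, this
gives, uniformly for $|s|\le s_0$,
\[
 \cF_{m,n}(s)=I\,(1+o(1)),\qquad
 \varepsilon^{d+1}\sum_{1/M\le y\le M}T_k(X)=I\,(e^{\gamma_m\eta}+o(1)).
\]
In particular $\cF_{m,n}(s)\ne0$ for small $h$. Note also that
$|I|=(t_0^d/d!)\,e^{-d/\nu+o(d)}$.

\emph{The other indices.} These include $k=N$, because $hk_0\to0$. Formula
\eqref{eq:D} gives $D_{n,k}\le(k+d)^de^{hdk/2}/d!$. Since $hk_0$ and
$t_0/d$ tend to zero, Lemma~\ref{lem:majorant} gives, with
$c'=c/(\nu\kappa)$ and $h$ small,
\[
 \varepsilon^d|\widetilde T_k|\le\frac{2t_0^d}{d!}
 \Big[(y+d/k_0)\,e^{y-c'y^\nu}\Big]^d .
\]
As $d/k_0\to0$, we can choose $M$ so that the bracket is eventually at most
$e^{-1-y}$ outside the window. These indices then contribute to
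$\varepsilon^{d+1}S(X)$ at most
\[
 \frac{2t_0^d}{d!}\,e^{-d}\,\varepsilon\sum_{k\ge0}e^{-dk/k_0}
 \le\frac{2t_0^d}{d!}\,e^{-d}\Big(\varepsilon+\frac{t_0}d\Big)=o(|I|).\qedhere
\]
\end{proof}

\section{Logarithmic monodromy}\label{sec:monodromy}

Partial fractions reduce the Laplace integral to integrals of rational
functions. The term in $1/h$ arises exactly when two poles coincide.

\begin{proof}[Proof of Theorem~E]
Write $Y=AX$. In this coordinate $\Lambda$, $f_\ell$ and $T_k$ involve only
integer powers of $Q$, by \eqref{eq:symbol} and the first equality in
\eqref{eq:term}, which holds for all $k$. By Lemma~\ref{lem:positive} they
are holomorphic on $\{0<|Q|<1\}\times\C$. On the domain
$\Omega_\epsilon=\{\epsilon<|Q|<1-\epsilon,\ |Y|<1/\epsilon\}$, Cauchy's
estimate gives $|f_\ell|\le CR^\ell$ for some $C,R$. Choose $N$ with
$R(1-\epsilon)^N\le1/2$.

Let $Q$ be real. The residue of $w$ at $-Q^{-l}$ is $\rho_l$. On the
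circles $|t|=Q^{-L-1/2}$, $L\in\mathbb N$, the inequality
$|1+Q^it|\ge|Q^{i-L-1/2}-1|$ shows that $t^Nw(t)\to0$. Cauchy's formula
therefore gives
\[
 t^Nw(t)=\sum_{l\ge0}\frac{\rho_l(-Q^{-l})^N}{t+Q^{-l}} .
\]
We also have
\[
 \frac1h\int_0^\infty\frac{dt}{(t+Q^{-l})(1+Q^jt)}
 =\begin{cases}(l-j)/(Q^{j-l}-1)&l\ne j,\\ 1/h&l=j.\end{cases}
\]
Integrating \eqref{eq:tail} term by term, with $j=\ell-d$, we find
$S=\mathcal A+\mathcal B/h$, where
\[
 \mathcal A=\sum_{k<N}T_k+\Lambda\sum_{j\ge-d}\ \sum_{l\ge0,\,l\ne j}
 f_{j+d}\,\rho_l\,Q^{(j-l)N}\frac{l-j}{Q^{j-l}-1},\qquad
 \mathcal B=\Lambda\sum_{j\ge0}\rho_jf_{j+d}.
\]

Both series converge normally on $\Omega_\epsilon$. Indeed
$|Q^{j-l}-1|\ge\epsilon$ and $f_{j+d}Q^{jN}=O(2^{-j})$, and $\rho_l$ decays
like a Gaussian in $l$. The expression for $\mathcal B$ does not involve
$N$. The expressions for $\mathcal A$ obtained from two values of
$\epsilon$ agree for real $Q$, and hence on the smaller domain. So
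$\mathcal A$ and $\mathcal B$ are holomorphic on $\{0<|Q|<1\}\times\C$, and
$\mathcal A+\mathcal B/h$ is the continuation of $S$ to $\Re h>0$.

The factor $\Lambda$ contains $\prod_j(1-Q^jY+Q^{n+2j})$, so $\mathcal B$
vanishes at $Y=Q^{-r}+Q^{n+r}$. By \eqref{eq:tail},
$R_j=\Lambda Q^{-j}f_{j+d}$, which gives $\mathcal B=\sum_jQ^j\rho_jR_j$.
Finally, \eqref{eq:tail} has the form \eqref{eq:class} with $\alpha=-Q^d$
and $b_\ell=\Lambda f_\ell$. By Section~\ref{sec:stokes}, the jump
determines every $b_\ell$, and therefore every $R_j$.
\end{proof}

\end{document}
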